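\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{{\mapsto}}
\allowdisplaybreaks

\title[Generators of E-groups of class three]{The Least Number of Generators of an E-Group of Nilpotency Class Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an E-group, each element commutes with all of its images under
endomorphisms. The first E-group of nilpotency class three was recently
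identified by Dai, Deng, Shi, Wu, and Yang; it has nine generators and order
$3^{84}$. We prove that the least possible number of generators is eight.
Every E-group generated by seven elements has class at most two, while for
each $r\ge1$ there is an eight-generator E-group of class three, order
$3^{36r+28}$, and exponent $3^{2r+1}$. The smallest has order $3^{64}$.
Both halves reduce to linear algebra for a power map $q:V\to\Lambda^2V$.
No step depends on a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{E-group} is a group $G$ satisfying $[a,\varphi(a)]=1$ for all
$a\in G$ and $\varphi\in\End(G)$. Taking $\varphi$ inner shows that $G$ is
$2$-Engel, so its nilpotency class is at most three.

Nonabelian examples go back to Faudree \cite{Faudree}, and the theory was
developed by Malone \cite{Malone} and Caranti \cite{Caranti}. Their examples
have class two. Caranti's question whether class three occurs
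\cite[Problem~11.46(a)]{Kourovka} was answered in 2026 by Dai, Deng, Shi, Wu,
and Yang \cite{DDSWY}. They proved the E-property for a nine-generator group
of order $3^{84}$, which was proposed in \cite[Remark~2.1]{AFHthree} and whose
automorphisms were treated in \cite{AFLO}. The proof uses machine
calculation. In the other direction, Abdollahi, Faghihi, and Mohammadi
Hassanabadi showed that an E-group of class three needs at least four
generators, and that a $3$-group of this kind has order at least $3^{11}$
\cite{AFHmin,AFHthree}. These results place the least number of generators
between four and nine. We determine it.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Every E-group generated by at most seven elements has nilpotency class
at most two.
\item For every $r\ge1$ there is an eight-generator E-group $G_r$ of class
three, order $3^{36r+28}$, and exponent $3^{2r+1}$. In particular,
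$|G_1|=3^{64}$.
\end{enumerate}
Moreover, a finite E-group of class three with minimal number of generators
$d$ exists if and only if $d\ge8$.
\end{theorem}

By \cite[Lemma~2.5]{AFHmin}, no other exponent is possible for a finite
$3$-group that is an E-group of class three.

As in \cite{DDSWY}, the proof passes to the Frattini quotient $V$ and to a
linear map $q:V\to\Lambda^2V$ that records powers. We also keep track of the
third term of the lower central series, a quotient $\Lambda^3V/N$. A power of
$x$ commutes with $x$, so $q(x)\wedge x\in N$. On the other hand, elements of
small order in an E-group are central, which forces $\Lambda^3V/N$ to be
large. The same two constraints are used in \cite[Theorem~2.9]{AFHmin} for
three generators. We collect them in the notion of a \emph{power datum}
(Definition~\ref{def:datum}) and find exactly when they can be met.

\begin{theorem}[Least dimension of a power datum]\label{thm:linear}
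Every power datum over a field of characteristic three has dimension at least
eight, and there is one of dimension eight over $\F_3$.
\end{theorem}

The lower bound also helps with the construction. Dai et al.\ control singular
endomorphisms by showing that no nonzero proper subspace $U$ satisfies
$q(U)\subseteq\Lambda^2U$, which they do by enumeration. We use their
reduction, but in dimension eight no enumeration is needed: such a subspace
would carry a smaller power datum. Automorphisms require more work, and lead to
one explicit linear system.

Section~\ref{sec:data} attaches a power datum to an E-group, and
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:tensor}
constructs the eight-dimensional datum and states its rigidity properties.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:scope} explains the example and what remains open.
Appendix~\ref{app:system} solves the linear system.

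\section{Groups of class three and their power data}\label{sec:data}

Our convention is $[x,y]=x^{-1}y^{-1}xy$. The following facts are used.

\begin{proposition}[Published facts]\label{prop:known}\leavevmode
\begin{enumerate}
\item A $2$-Engel group has class at most three, and its two-generator
subgroups have class at most two. The commutator $[x,y,z]$ is alternating,
multiplicative in each variable, and of order dividing three \cite{Levi}.
\item If a finite $3$-group $G$ is an E-group and $\exp(G/G')=3^r$, then all
elements of order dividing $3^r$ are central \cite{Malone}. If $G$ has class
three, then $\exp G=3^{2r+1}$ \cite[Lemma~2.5]{AFHmin}.
\item A finitely generated E-group is the direct product of a central
torsion-free subgroup and a finite subgroup \cite[Theorem~2.18]{AFHmin}.
\end{enumerate}
\end{proposition}

All fields have characteristic three. Exterior products are often written by
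juxtaposition, and $\iota_a$ denotes contraction with a linear form $a$. In
the space $S^2V$ of symmetric tensors we put $x^2=x\otimes x$ and
$x\cdot y=x\otimes y+y\otimes x$. A linear map $q:V\to\Lambda^2V$ defines
\[
 \sigma:S^2V\to\Lambda^3V,\qquad
 \sigma(x^2)=q(x)x,\qquad \sigma(x\cdot y)=q(x)y+q(y)x .
\]
If $N\supseteq\sigma(S^2V)$, there is therefore a linear map
\[
 \beta:\Lambda^2V\to\Lambda^3V/N,\qquad \beta(xy)=q(x)y+N .
\]

\begin{definition}\label{def:datum}
A \emph{power datum} $(V,K,N,q)$ consists of a finite-dimensional space $V$,
a linear map $q:V\to\Lambda^2V$, and subspaces $K\subsetneq\Lambda^2V$ and
$N\subseteq\Lambda^3V$ such that
\[
 K\wedge V+\sigma(S^2V)\subseteq N,\qquad \ker\beta\subseteq K .
\]
Its \emph{dimension} is $\dim V$.
\end{definition}

These conditions depend only on $q$ modulo $K$, and they survive extension of
scalars. They imply
\begin{equation}\label{eq:count}
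 \dim\Lambda^3V/N\ \ge\ \dim\Lambda^2V/K\ >\ 0 .
\end{equation}

\begin{lemma}\label{lem:group-datum}
If a finite $3$-group $G$ is an E-group of class three, then $V=G/\Phi(G)$
carries a power datum.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$ and $n=\exp(G/G')$. Triple commutators give a surjection
$\Lambda^3V\to\gamma_3(G)$; let $N$ be its kernel. The group $G'Z/Z$ has
exponent three, so commutators give a surjection $\Lambda^2V\to G'Z/Z$. Its
kernel is $K=\{\omega:\omega\wedge V\subseteq N\}$, which is proper because
$G$ has class three.

Since $(xy)^n=x^ny^n[y,x]^{n(n-1)/2}$ and $3\mid n$, the map $x\mapsto x^nZ$
is a homomorphism to $G'Z/Z$. Lift it to a linear map $q:V\to\Lambda^2V$. The
image of $q(x)y$ in $\gamma_3(G)$ is $[x^n,y]=[x,y]^n$. Hence
$\sigma(S^2V)\subseteq N$. Finally, suppose $\beta(\sum x_iy_i)=0$. As $G'$
is abelian, $c=\prod[x_i,y_i]$ satisfies $c^n=1$. By
Proposition~\ref{prop:known}(2), $c$ is central, so $\sum x_iy_i\in K$.
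\end{proof}

\section{Generic hyperplanes and the lower bound}\label{sec:lower}

Suppose that a power datum of dimension at most seven exists. Choose one of
least dimension $d$ among all fields, and call its field $k_0$. The next lemma
holds over every extension of $k_0$.

\begin{lemma}\label{lem:minimal}
We have $\Lambda^2H+K\ne\Lambda^2V$ for every hyperplane $H$, and
$q(x)\notin x\wedge V+K$ for every $x\neq0$.
\end{lemma}

\begin{proof}
If $\Lambda^2H+K=\Lambda^2V$, change $q$ modulo $K$ so that
$q(H)\subseteq\Lambda^2H$. Then $(H,K\cap\Lambda^2H,N\cap\Lambda^3H,q|_H)$ is
a smaller datum, which is impossible. If $q(x)\equiv xy\pmod K$, then
$\beta(xy)=0$, so $xy\in K$ and $q(x)\in K$. This gives $\beta(x\wedge V)=0$
and $x\wedge V\subseteq K$. The first assertion then fails for any
$H\not\ni x$.
\end{proof}

Let $a$ be the generic linear form on $V$: its coordinates are independent
transcendentals over $k_0$, generating a field $k_1$. We work over the
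algebraic closure $k$ of $k_1$. Put $H=\ker a$, fix $y$ over $k_1$ with
$a(y)=1$, and set
\begin{gather*}
 D=\iota_aq|_H\in\End(H),\qquad S=\iota_aK\subseteq H,\qquad s=\dim S,\qquad t=d-1-s,\\
 K_H=K\cap\Lambda^2H,\qquad N_H=N\cap\Lambda^3H,\\
 w_H=\dim\Lambda^2H/K_H,\qquad \gamma_H=\dim\Lambda^3H/N_H .
\end{gather*}
Then $\dim\Lambda^2V/K=w_H+t$, and $t\ge1$ by Lemma~\ref{lem:minimal}. As $a$
is generic, $s=0$ implies $K=0$.

Let $M=H/\sum_{j\ge0}D^jS$, a $k[T]$-module with $T$ acting as $D$. Write
\[
 M\cong\bigoplus_{j=1}^g k[T]/(f_j),\qquad f_g\mid\dots\mid f_1,\qquad \deg f_g\ge1 ,
\]
with $g=0$ if $M=0$. The invariant factors $f_j$ lie in $k_1[T]$, and
$\dim M\le t\le6$. Contraction identifies $\Lambda^3V/\Lambda^3H$ with
$\Lambda^2H$. The image of $N$ there contains $S\wedge H$ and every
$Dx\wedge x$ with $x\in H$. So $\Lambda^3V/(N+\Lambda^3H)$ is a quotient of
the exterior square of $M$ over $k[T]$, which has dimension
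\[
 \eps=\sum_j(j-1)\deg f_j .
\]
Inequality \eqref{eq:count} now yields
\begin{equation}\label{eq:key}
 \gamma_H-w_H\ \ge\ t-\eps .
\end{equation}

Let $\lambda$ be a root of $f_g$, or any scalar if $g=0$, and put
\[
 F=(D-\lambda)H+S,\qquad E=\{x\in H:(D-\lambda)x\in S\}.
\]
Then $\dim F=d-1-g$ and $\dim E=s+g$. Call $(x,\omega)\in H\times\Lambda^2V$
an \emph{eigenpair} if $\omega\equiv q(x)\pmod K$ and
$\iota_a\omega=\lambda x$. Eigenpairs form a space of dimension $\dim K+g$
that projects onto $E$. Choosing a linear section, we obtain
\begin{equation}\label{eq:eigen}
 q(x)\equiv\lambda yx+\omega_x\pmod K,\qquad
 \omega_x\in\Lambda^2H,\qquad \omega_xx\in N_H\qquad(x\in E).
\end{equation}

\begin{lemma}[Repeated eigenvalues]\label{lem:repeated}
We have $g\le3$. If $g=3$, then $d=7$, $K=0$, and there is $v\in V$ such that
$x\mapsto q(x)-vx$ is an isomorphism $E\to\Lambda^2F$.
\end{lemma}

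\begin{proof}
Assume $g\ge3$. Then $\deg f_g\le2$, so $\lambda$ is separable over $k_1$.
For a linear form $b$ over $k_0$, differentiation with respect to $a$ in the
direction $b$ therefore extends to $k_1(\lambda)$; denote it by a prime.
Choose $\ell\in V$ with $b(\ell)=\lambda'$ for all $b$. For an eigenpair over
$k_1(\lambda)$ we get
\[
 a(x')=-b(x),\qquad \omega'\equiv q(x')\pmod K,\qquad
 \iota_b\omega+\iota_a\omega'=b(\ell)x+\lambda x'.
\]
Since $x'+b(x)y\in H$, the vector $\iota_a\omega'-\lambda x'$ is congruent to
$-b(x)(\iota_aq(y)-\lambda y)$ modulo $F$. Hence
\[
 \iota_b(\omega-\ell x)\equiv b(x)y_1\pmod F,\qquad
 y_1=\iota_aq(y)-\lambda y+\ell .
\]
By linearity this holds for all $b$ and all eigenpairs over $k$.

A bivector whose contractions all lie in $F$ belongs to $\Lambda^2F$. So if
$y_1\in F$, then $\omega-\ell x\in\Lambda^2F$. Suppose $y_1\notin F$. For $b$
vanishing on $F$, applying $b$ to the congruence gives $b(x)b(y_1)=0$. Thus
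$x\in F$, and then $\omega-\ell x-xy_1\in\Lambda^2F$. In both cases there is a
fixed $v$ with $\omega-vx\in\Lambda^2F$ for every eigenpair. The map
$(x,\omega)\mapsto\omega-vx$ is injective by Lemma~\ref{lem:minimal}, whence
\[
 \dim K+g\le\binom{d-1-g}2 .
\]
For $g\ge3$ and $d\le7$ this forces $g=3$, $d=7$, and $K=0$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every power datum has dimension at least eight.
\end{theorem}

\begin{proof}
We derive a contradiction from the minimal datum above. If $g\le2$, then
$\eps\le t/2$, so \eqref{eq:key} gives $\gamma_H>w_H$. Fix a monomial order on
the exterior algebra of $H$ and consider the standard monomials for the ideal
generated by $K_H$ and $N_H$. Those of degree two form a graph with $w_H$
edges, and those of degree three are $\gamma_H$ triangles of this graph. By
the Kruskal--Katona theorem \cite{Katona,Kruskal}, a graph with
$\binom i2+j$ edges, $0\le j<i$, has at most $\binom i3+\binom j2$ triangles.
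In particular, a graph with more triangles than edges has at least $14$
edges. Together with Lemma~\ref{lem:repeated}, this shows that $d=7$ and
$\dim K_H\le1$ for every value of $g$.

\emph{Case 1: $K_H=\langle\kappa\rangle\neq0$.} Here $g\le2$ and
$\gamma_H>w_H=14$, so $\dim N_H\le5$. If $\kappa$ were indecomposable, then
$\kappa\wedge H$ would have dimension six. So $\kappa$ is decomposable, and
$N_H/(\kappa\wedge H)$ has dimension at most one. Also $\gamma_H\le16$, so
$t-\eps\le2$. This gives $s\ge4$ if $g\le1$ and $s\ge2$ if $g=2$. In either
case $\dim E\ge4$.

The condition $\omega_xx\in\kappa\wedge H$ is at most one quadratic equation
on $E$. It therefore has a solution $x$ outside the plane of $\kappa$, say
$\omega_xx=\kappa v$. Then $\kappa vx=0$, so $\kappa v=\mu\kappa x$ for a
scalar $\mu$. Hence $\omega_x\in\mu\kappa+x\wedge H$, contrary to
Lemma~\ref{lem:minimal}.

\emph{Case 2: $K_H=0$.} Now \eqref{eq:key} reads
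\[
 \dim N_H\le s+\eps-1 .
\]
By Lemma~\ref{lem:minimal}, the quadratic map $x\mapsto\omega_xx$ from $E$ to
$N_H$ has no nontrivial zero. As $k$ is algebraically closed,
$\dim N_H\ge s+g$. Thus $\eps>g$. Either $g=3$, or $g=2$ and $f_1=f_2$ has
degree three. In both cases $s=0$ and $K=0$, so $E$ is an eigenspace of $D$,
$\sigma(S^2E)\subseteq N_H$, and $q(x)x\neq0$ for all $x\ne0$.

Suppose $g=3$. Then $\eps\le6$ and $\dim N_H\le5$. Write $p(x)=q(x)-vx$ as in
Lemma~\ref{lem:repeated}, so that $\sigma(x^2)=p(x)x$. On $E\cap F$ this
quadratic map takes values in the line $\Lambda^3F$. Hence
$\dim(E\cap F)\le1$. Choose a basis $x_1,x_2,x_3$ of $E$ whose members outside
$F$ include $x_1,x_2$ and are independent modulo $F$. Let $(b_{ij})$ be
symmetric with $\sum b_{ij}p(x_i)x_j=0$. The coefficients of $x_1$ and $x_2$
show that only $b_{33}$ can be nonzero, and then $b_{33}=0$ as well. So
$\dim N_H\ge\dim S^2E=6$, a contradiction.

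Suppose $g=2$ and $f_1=f_2$. Then $\dim N_H\le2$, and the following applies to
every eigenspace $E$ of $D$. It is a plane, $\sigma(S^2E)=N_H$ has dimension
two, and $\sigma$ kills a nonzero element of $S^2E$. This element is not a
square, so it equals $x_1\cdot x_2$ for a basis of $E$. From
$q(x_1)x_2=-q(x_2)x_1$ we get $q(x_i)x_1x_2=0$. Hence $q(E)\subseteq E\wedge V$
and
\[
 N_H\subseteq x_1x_2\wedge V .
\]
Two different eigenspaces would force $N_H=0$. Thus $D$ has a single
eigenvalue and two Jordan blocks of size three. Choose a linear map
$x\mapsto x^+$ from $E$ to $H$ with $(D-\lambda)x^+=x$. The trivector
$q(x)x^++q(x^+)x$ is killed by $\iota_a$, so it lies in $N_H$. Multiplying by
$x$ gives $q(x)xx^+=0$. Write $q(x)x=x_1x_2\,\psi(x)$ with $\psi:E\to V/E$
quadratic. Then $\psi(x)$ is always proportional to $x^++E$, which depends
linearly and injectively on $x$. So $\psi(x)=\mu(x)x^++E$ for a linear form
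$\mu$ on $E$. A nonzero $x\in\ker\mu$ has $q(x)x=0$, the final contradiction.
\end{proof}

\section{An eight-dimensional relation tensor}\label{sec:tensor}

We now work over $\F_3$. Put
\[
 X=\langle e,h,f\rangle,\qquad Y=\langle u_1,u_2,v_1,v_2\rangle,\qquad
 U=X\oplus Y,\qquad V=U\oplus\langle m\rangle .
\]
Write $P=u_1u_2$, $Q=v_1v_2$, $R=u_1v_2-u_2v_1$, and let
$\eps_{12}=-\eps_{21}=1$, $\eps_{ii}=0$. Define $q_0:U\to\Lambda^2U$ by
\begin{equation}\label{eq:q0}
\begin{gathered}
 q_0(e)=eh+P,\qquad q_0(h)=ef-R,\qquad q_0(f)=hf-Q,\\
 q_0(u_i)=u_ih+ev_i,\qquad q_0(v_i)=hv_i+fu_i ,
\end{gathered}
\end{equation}
and define $q:V\to\Lambda^2V$ by
\begin{equation}\label{eq:q}
\begin{gathered}
 q(x)=q_0(x)+mx\quad(x\in U),\qquad q(m)=\eta+mz,\\
 \eta=ef+eu_1-fv_2,\qquad z=u_2-v_1 .
\end{gathered}
\end{equation}

\subsection{The seven-dimensional part}

On $S^2U$ the maps $q$ and $q_0$ give the same $\sigma$. Its values are
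\begin{gather*}
 \sigma(e^2)=eP,\qquad \sigma(f^2)=-fQ,\qquad \sigma(h^2)=hef-hR,\\
 \sigma(e\cdot h)=hP-eR,\qquad \sigma(f\cdot h)=-hQ-fR,\qquad \sigma(e\cdot f)=hef+fP-eQ,\\
 \sigma(u_i\cdot u_j)=-e(u_iv_j+u_jv_i),\qquad \sigma(v_i\cdot v_j)=f(u_iv_j+u_jv_i),\\
 \sigma(u_i\cdot v_j)=hu_iv_j+\eps_{ij}(eQ-fP),\qquad \sigma(e\cdot u_i)=\sigma(f\cdot v_i)=0,\\
 \sigma(h\cdot u_i)=\sigma(e\cdot v_i)=efu_i-ehv_i+Pv_i,\\
 \sigma(h\cdot v_i)=-\sigma(f\cdot u_i)=efv_i+hfu_i+Qu_i .
\end{gather*}
Thus the kernel of $\sigma$ on $S^2U$ has dimension nine, with basis
\begin{equation}\label{eq:kernel}
\begin{gathered}
 e\cdot u_i,\qquad f\cdot v_i,\qquad h\cdot u_i-e\cdot v_i,\qquad h\cdot v_i+f\cdot u_i,\\
 h^2-e\cdot f+u_1\cdot v_2-u_2\cdot v_1 .
\end{gathered}
\end{equation}
The quotient $\Gamma_0=\Lambda^3U/\sigma(S^2U)$ has dimension $16$, with basis
\begin{gather*}
 t_i=ehu_i,\quad a_i=ehv_i,\quad a_i'=efu_i,\quad b_i=hfu_i,\quad b_i'=efv_i,\quad s_i=hfv_i,\\
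 \rho_+=hP,\qquad \rho_-=hQ,\qquad A=eQ,\qquad B=fP .
\end{gather*}
With $\tau=A-B$ and $\rho_0=A+B$, the remaining monomials are
\begin{equation}\label{eq:mult}
\begin{gathered}
 eP=fQ=0,\qquad hef=\tau,\qquad Pv_i=a_i-a_i',\qquad Qu_i=-b_i-b_i',\\
 eu_iv_j=-\eps_{ij}\rho_+,\qquad fu_iv_j=\eps_{ij}\rho_-,\qquad hu_iv_j=-\eps_{ij}\tau .
\end{gathered}
\end{equation}
The map $\beta_0:\Lambda^2U\to\Gamma_0$, $xy\mapsto q_0(x)y$, is given by
\begin{equation}\label{eq:beta0}
\begin{gathered}
 eh,P\mapsto\rho_+,\quad hf\mapsto\rho_-,\quad Q\mapsto-\rho_-,\quad
 ef\mapsto-\rho_0,\quad u_iv_j\mapsto-\eps_{ij}\rho_0,\\
 eu_i\mapsto t_i,\quad ev_i\mapsto-a_i-a_i',\quad hu_i\mapsto a_i,\quad
 hv_i\mapsto-b_i,\quad fu_i\mapsto b_i'-b_i,\quad fv_i\mapsto s_i .
\end{gathered}
\end{equation}
We shall also need $J=\beta_0q_0$ and multiplication by $\eta$:
\begin{equation}\label{eq:J}
\begin{array}{c|ccccccc}
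 x&e&h&f&u_1&u_2&v_1&v_2\\ \hline
 Jx&-\rho_+&\rho_0&-\rho_-&a_1-a_1'&a_2-a_2'&b_1+b_1'&b_2+b_2'\\
 \eta x&-b_2'&\tau-t_1-s_2&-a_1'&a_1'+\rho_-&a_2'&b_1'&b_2'-\rho_+
\end{array}
\end{equation}

\subsection{The datum and its rigidity}

Put
\[
 \zeta=hef+ehu_2+hfv_1,\qquad N=\sigma(S^2V)+\langle\zeta\rangle,\qquad
 \Gamma=\Lambda^3V/N .
\]
Then $\Gamma$ is the quotient of $\Gamma_0\oplus m\Lambda^2U$ by
$\zeta=\tau+t_2+s_1$ and the elements
\begin{equation}\label{eq:mrel}
 \sigma(m\cdot w+\mu m^2)=\eta w+m(zw+q_0w+\mu\eta)\qquad(w\in U,\ \mu\in\F_3).
\end{equation}
The coefficients of $eh$, $hf$, $eu_1$, $ef$, $hu_i$, $hv_i$, read in this
order, show that $zw+q_0w+\mu\eta=0$ only when $w=0$ and $\mu=0$.
Consequently \eqref{eq:kernel} spans the kernel of $\sigma$ on all of $S^2V$.
Also the kernel of $\Gamma_0\to\Gamma$ is $\langle\zeta\rangle$, and
$\dim\Gamma=16+21-9=28$.

\begin{proposition}\label{prop:datum}
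The map $\beta:\Lambda^2V\to\Gamma$ is bijective. Hence $(V,0,N,q)$ is a power
datum of dimension eight.
\end{proposition}

\begin{proof}
For $\omega\in\Lambda^2U$ and $x\in U$, the class $\beta(\omega+xm)$ is
represented by $\beta_0\omega+m(\omega+q_0x)$. If it vanishes, there are
$w,\mu,\phi$ with
\[
 \omega+q_0x=zw+q_0w+\mu\eta,\qquad \beta_0\omega=\eta w+\phi\zeta .
\]
Eliminating $\omega$ gives
\[
 J(w-x)+\beta_0(zw)-\eta w+\mu\beta_0\eta-\phi\zeta=0 .
\]
Modulo $J(U)$, the choices $w=u_i$ and $w=v_i$ contribute $-a_i'$ and $-b_i'$.
Modulo these too, the choices $w=e,f,h$ and the coefficients $\mu,\phi$
contribute
\[
 -t_2,\qquad s_1,\qquad t_1+s_2-\tau,\qquad t_1-s_2,\qquad -\tau-t_2-s_1 ,
\]
which are independent. So $w=0$ and $\mu=\phi=0$. Since $J$ is injective,
$x=0$, and then $\omega=0$. Both spaces have dimension $28$.
\end{proof}

Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:linear}.
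It follows that $q$ is injective, since $q(x)=0$ gives $\beta(x\wedge V)=0$.
Moreover $q(x)x\neq0$ in $\Lambda^3V$ for $x\ne0$, since $q(x)=xy$ gives
$\beta(xy)=0$ and then $q(x)=0$.

\begin{proposition}[Tensor rigidity]\label{prop:rigid}
Let $g\in\End(V)$ satisfy $qg=(\Lambda^2g)q$ and $(\Lambda^3g)N\subseteq N$.
Then $g=0$ or $g=1$.
\end{proposition}

\begin{proof}
Assume $g\neq0$. The image $W$ of $g$ satisfies
$0\ne q(W)\subseteq\Lambda^2W$, so $(W,0,N\cap\Lambda^3W,q|_W)$ is a power
datum. By Theorem~\ref{thm:lower}, $g$ is invertible.

Call nonzero vectors $x,y$ \emph{partners} if $\sigma(x\cdot y)=0$. The last
tensor in \eqref{eq:kernel} has an $S^2Y$-component of rank four, and the
others lie in $X\cdot Y$. So one of two partners lies in $X$ and the other in
$Y$. If $y\in Y$ has a partner $x$, then $x$ annihilates the nonzero element
$q_0(y)y\in X\otimes\Lambda^2Y$. Hence $x$ is unique up to a scalar. On the
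other hand $e$, $f$, and $e+h-f$ have the partners $u_i$, $v_i$, and $u_i-v_i$,
respectively. Thus $X$ is spanned by the vectors with two independent
partners, and $Y$ by their partners. It follows that $gX=X$ and $gY=Y$.

By \eqref{eq:q} we now have $gm=m+w$ with $w\in U$, and
\[
 q_0(gx)-(\Lambda^2g)q_0(x)=w\wedge gx\qquad(x\in U).
\]
For $x\in X$ the left side has no component in $X\wedge Y$, so $w\in X$. Let
$\bar q:X\to\Lambda^2X$ be the $\Lambda^2X$-component of $q_0$. Its trace
$\sum\iota_{x^*}\bar q(x)$, summed over a basis and the dual basis, is zero,
whereas $x\mapsto wx$ has trace $-2w$. Hence $w=0$. So $g$ preserves $q_0$ and
fixes $m$, $ef$, and $eu_1-fv_2$.

Since $\bar q$ is bijective and $\bar q(h)=ef$, we get $gh=h$. The formulas
$\bar q(e)=eh$ and $\bar q(f)=-fh$ then give $ge=\delta e$ and $gf=\delta f$
with $\delta=\pm1$. Next $gu_1=\delta u_1$ and $gv_2=\delta v_2$, and the
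formulas for $q_0(u_1)$ and $q_0(v_2)$ give $gv_1=v_1$ and $gu_2=u_2$. If
$\delta=-1$, then $N$ contains $\zeta+(\Lambda^3g)\zeta=2hef$. This is
impossible because $\tau\notin\langle\zeta\rangle$.
\end{proof}

For a linear map $c:V\to\Lambda^2V$, define $d_c:\Lambda^2V\to\Lambda^3V$ by
$d_c(xy)=c(x)y-c(y)x$. The next statement controls the automorphisms that act
trivially on the abelianization. It is proved in Appendix~\ref{app:system}.

\begin{proposition}[Rigidity in the commutator layer]\label{prop:layer}
If $\beta(c(x))=d_c(q(x))$ in $\Gamma$ for all $x\in V$, then there is
$w\in V$ with $c(x)=wx$ for all $x$.
\end{proposition}

\section{Proof of the main theorem}\label{sec:proof}

Fix $r\ge1$ and put $n=3^r$. Let $G=G_r$ be the largest $2$-Engel group
generated by $e,h,f,u_1,u_2,v_1,v_2,m$ subject to
\begin{align*}
 e^n&=[e,h][u_1,u_2][m,e],& u_i^n&=[u_i,h][e,v_i][m,u_i],\\
 f^n&=[h,f][v_2,v_1][m,f],& v_i^n&=[h,v_i][f,u_i][m,v_i],\\
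 h^n&=[e,f][v_2,u_1][u_2,v_1][m,h],& m^n&=[e,f][e,u_1][v_2,f][m,u_2][v_1,m],
\end{align*}
and
\[
 [h,e,f]\,[e,h,u_2]\,[h,f,v_1]=1 .
\]
Write the generators as $x_1,\dots,x_8$ and the power relations as
$x_i^n=w_i$. The word $w_i$ lifts $q(x_i)$, and the last relator is $\zeta$.

\begin{lemma}\label{lem:structure}
We have $G/G'=(\Z/n)^8$, $G'/\gamma_3(G)=\Lambda^2(\Z/n)^8$, and
$\gamma_3(G)=\Gamma$. If $c\in G'$ has class $\omega$ in
$G'/(G')^3\gamma_3(G)=\Lambda^2V$, then $c^n=\beta(\omega)$. In particular,
$c^n=1$ implies $c\in Z(G)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free $2$-Engel group on the $x_i$. Its first two lower
central factors are $\Z^8$ and $\Lambda^2\Z^8$. Also
$\gamma_3(\mathcal F)=\Lambda^3V$: it is a quotient of $\Lambda^3V$ by
Proposition~\ref{prop:known}(1), and it maps onto $\gamma_3$ of the Burnside
group $B(8,3)$, which has order $3^{56}$ \cite{LvdW}.

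Put $\pi_i=x_i^nw_i^{-1}$. The elements
$\pi_{ij}=[\pi_i,x_j]=[x_i,x_j]^n[w_i,x_j]^{-1}$ are central in $\mathcal F$.
The relation subgroup is therefore generated by the $\pi_i$, the $\pi_{ij}$,
and $\zeta$. We have $\pi_{ii}=-\sigma(x_i^2)$ and
$\pi_{ij}\pi_{ji}=-\sigma(x_i\cdot x_j)$. The $\pi_i$ are independent modulo
$\mathcal F'$, and the $\pi_{ij}$ with $i<j$ are independent modulo
$\gamma_3(\mathcal F)$. Hence the relation subgroup meets
$\gamma_3(\mathcal F)$ in exactly $N$, and the three factors are as stated.

In $G$ we have $[x_i,x_j]^n=[w_i,x_j]=\beta(x_ix_j)$, and $G'$ is abelian. This
gives $c^n=\beta(\omega)$. If $c^n=1$, Proposition~\ref{prop:datum} puts $c$
in $(G')^3\gamma_3(G)$, which is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Suppose that a seven-generator E-group has class three. Direct factors of
E-groups are E-groups. By Proposition~\ref{prop:known}(3) and (1), we may
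therefore assume that the group is a finite $3$-group.
Lemma~\ref{lem:group-datum} then contradicts Theorem~\ref{thm:lower}.

(2) By Lemma~\ref{lem:structure}, $G$ has class three, needs eight generators,
and has order $n^8\cdot n^{28}\cdot3^{28}=3^{36r+28}$. Let
$\varphi\in\End(G)$ induce $L$ on $G/G'$. Taking $n$th powers in
$G/\gamma_3(G)$ defines a linear map
$\hat q:(\Z/n)^8\to\Lambda^2(\Z/n)^8$ that reduces to $q$, and
\begin{equation}\label{eq:natural}
 \hat qL=(\Lambda^2L)\hat q .
\end{equation}
The reduction of $L$ modulo $3$ also preserves $N$. By
Proposition~\ref{prop:rigid} it is $0$ or $1$.

Suppose first that it is $0$. If $L\equiv0\pmod{3^j}$ with $1\le j<r$, then
\eqref{eq:natural} and the injectivity of $q$ give $L\equiv0\pmod{3^{j+1}}$.
So $L=0$ and $\varphi(G)\le G'$. We finish as in \cite{DDSWY}. Since $G'$ is
abelian, $\varphi(x_i)^n=\varphi(w_i)=1$. By Lemma~\ref{lem:structure},
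$\varphi(G)$ is central, and $[a,\varphi(a)]=1$ for all $a$.

Suppose next that $L\equiv1\pmod3$. We claim that $L=1$. Let $L=1+3^jS$ with
$1\le j<r$. Reduce $S$ modulo $3$ and let it act on $\Lambda^2V$ as a
derivation. Then \eqref{eq:natural} gives $qS=Sq$. The map $c=qS$ satisfies
$d_c=\beta S$ modulo $N$, so Proposition~\ref{prop:layer} applies to it. Hence
$\beta(Sx\wedge x)=c(x)x=0$ for all $x$, and $S$ is a scalar. A scalar with
$qS=Sq$ is zero. By induction on $j$, $L=1$.

Thus $\varphi(x_i)=x_ic_i$ with $c_i\in G'$. Define $c:V\to\Lambda^2V$ by
sending $x_i$ to the class of $c_i$. Then
\[
 \varphi(x_i)^n=x_i^n\,\beta(c(x_i)),\qquad
 \varphi(w_i)=w_i\,d_c(q(x_i)).
\]
By Proposition~\ref{prop:layer}, $c(x)=wx$ for some $w\in V$. Choose $b\in G$
with image $-w$. Then $c_i\equiv[x_i,b]$ modulo $(G')^3\gamma_3(G)$, so
$\varphi$ agrees with conjugation by $b$ modulo $Z(G)$. Since $G$ is
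$2$-Engel, $[a,\varphi(a)]=[a,a^b]=1$ for all $a$.

So $G$ is an E-group. Its exponent is given by
Proposition~\ref{prop:known}(2).

Finally, let $d\ge8$. Elements of order three in $G_1$ are central. Hence
every endomorphism of $G_1\times C_3^{d-8}$ agrees on the first coordinate,
modulo the center, with an endomorphism of $G_1$. This product is therefore an
E-group of class three, and it needs exactly $d$ generators.
\end{proof}

\section{Algebraic meaning and scope}\label{sec:scope}

The dual of $q$ is an anticommutative product on $V^*$. The kernel of $\sigma$
consists of the symmetric forms $b$ on $V^*$ with
\[
 b(xy,z)+b(yz,x)+b(zx,y)=0 .
\]
For Lie algebras these are the commutative $2$-cocycles studied by
Dzhumadil'daev and Zusmanovich \cite{DZ}. When $K=0$, inequality
\eqref{eq:count} requires
\[
 \dim\ker\sigma\ \ge\ d^2-\binom d3,\qquad d=\dim V .
\]
For $d=9$ this is no restriction. For $d=8$ it asks for eight independent
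cocycles, and \eqref{eq:kernel} supplies nine. The spare dimension is used by
the relator $\zeta$, which also removes the one nontrivial symmetry left in the
proof of Proposition~\ref{prop:rigid}.

The lower bound uses the E-property only through the $2$-Engel law and
Proposition~\ref{prop:known}(2). So eight is also the least number of
generators for class three in the wider family of $3\mathcal E$-groups
introduced in \cite{AFHmin}.

We have not determined the least \emph{order} of an E-group of class three.
A graph with between one and nine edges has fewer triangles than edges. The
monomial argument of Section~\ref{sec:lower} therefore shows that both
dimensions in \eqref{eq:count} are at least ten, so the least order lies
between $3^{28}$ and $3^{64}$. When $K=0$, Theorem~\ref{thm:lower} and
\eqref{eq:count} give order at least $3^{8+28+28}$, so $G_1$ is smallest in
that case. Whether a datum with $K\ne0$ can give a smaller group remains open.

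\appendix
\section{The linear system for the commutator layer}\label{app:system}

We prove Proposition~\ref{prop:layer}. All coefficients below come from
\eqref{eq:q0}, \eqref{eq:mult}, \eqref{eq:beta0}, and \eqref{eq:J}, with
arithmetic modulo three. An endomorphism of $U$ acts on $\Lambda^2U$ as a
derivation.

\subsection{The equations}

Each map $x\mapsto wx$ satisfies the hypothesis of the proposition. After
subtracting one with $w\in U$, we may write
\[
 c(m)=\xi,\qquad c(x)=-Cx+m\,Dx\quad(x\in U),
\]
where $\xi\in\Lambda^2U$, $C:U\to\Lambda^2U$, and $D\in\End(U)$. Since
$d_q\equiv-\beta$ modulo $N$, the hypothesis says that $d_qc+d_cq$ takes values
in $N$. Put $\mathcal L(C)=d_Cq_0-\beta_0C$. For $x\in U$, the value
$(d_qc+d_cq)(x)$ is congruent modulo $N$ to
\[
 -\mathcal L(C)x+\xi x+m(-Cx+Dq_0x+q_0Dx),
\]
and the value at $m$ is congruent to
\[
 -\beta_0\xi-d_C\eta+\xi z+m(-\xi+D\eta+Cz).
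\]
By \eqref{eq:mrel}, there are $E\in\End(U)$, $\lambda\in U^*$, $\phi\in V^*$,
$w\in U$, and $\mu\in\F_3$ such that
\begin{gather}
 C=Dq_0+q_0D+C',\qquad C'x=q_0Ex+zEx+\lambda(x)\eta,\label{eq:I}\\
 \mathcal L(C)x-\xi x-\eta Ex=\phi(x)\zeta\qquad(x\in U),\label{eq:II}\\
 \bigl(D\eta+Cz-\xi+zw+q_0w+\mu\eta,\ \ \xi z-\beta_0\xi-d_C\eta+\eta w\bigr)
 =(0,-\phi(m)\zeta).\label{eq:III}
\end{gather}
Equation \eqref{eq:II} has the form $T_{D,\xi}+\Theta=0$, where
\begin{align}
 T_{D,\xi}(x)&=\mathcal L(Dq_0+q_0D)x-\xi x,\notag\\
 \Theta(x)&=\beta_0(Eq_0x)+z\,(Eq_0x)+\eta\,\iota_\lambda q_0x
   -\beta_0C'x-\eta Ex-\phi(x)\zeta .\label{eq:Theta}
\end{align}

\subsection{The maps $T_{D,\xi}$}

For a map $U\to\Gamma_0$, let $x[\gamma]$ be the coefficient of the basis
vector $\gamma$ in the image of $x$. Let $u[a]$ be the $2\times2$ matrix
$(u_i[a_k])$, and similarly for other letters. Scalars in matrix equations
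stand for scalar matrices. Put $u^k=\sum_i\eps_{ki}u_i$ and
$v^k=\sum_i\eps_{ki}v_i$.

The map $q_0$ is homogeneous when $e,h,f,u_i,v_i$ have weights $2,0,-2,1,-1$.
It is also preserved by
\[
 \theta:\quad e\mapsto-f,\quad f\mapsto-e,\quad h\mapsto-h,\quad
 u_i\mapsto v_i,\quad v_i\mapsto-u_i ,
\]
which reverses weights. So it suffices to compute $T_{D,\xi}$ for homogeneous
$(D,\xi)$ of weight at least zero. Unlisted values and coefficients are zero,
and $K,K',S$ denote traceless matrices.

\smallskip\noindent\emph{Weight $4$.} Here $Df\in\langle e\rangle$, $\xi=0$,
and $T_{D,\xi}=0$.

\smallskip\noindent\emph{Weight $3$.} For $k=1,2$, take $Df=D_1u_k$,
$Dv_i=\eps_{ki}D_2e$, and $\xi=\xi_1eu_k$. Then
\[
 h[t_k]=f[a_k']=v^k[\rho_+]=\xi_1-D_1-D_2 .
\]

\noindent\emph{Weight $2$.} Take $Df=D_1h$, $Dh=D_2e$,
$Dv_i=D_3u_i+\sum_kK_{ik}u_k$, and $\xi=\xi_1eh+\xi_2P$. With
$\Delta=D_1+D_2+D_3$,
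\begin{gather*}
 h[\rho_+]=\Delta-\xi_2,\qquad f[A]=\xi_1,\qquad f[B]=\Delta-\xi_1-\xi_2,\\
 u[t]=\Delta-\xi_1+K,\qquad v[a]=\Delta-\xi_1-\xi_2+K,\qquad v[a']=\xi_2 .
\end{gather*}

\noindent\emph{Weight $1$.} For $k=1,2$, take $Dh=D_1u_k$, $Df=D_2v_k$,
$Du_i=\eps_{ki}D_3e$, $Dv_i=\eps_{ki}D_4h$, and $\xi=\xi_1hu_k+\xi_2ev_k$. Then
\begin{gather*}
 e[t_k]=D_4-D_1-\xi_1,\qquad h[a_k]=f[b_k']=D_3-D_1+\xi_2,\\
 h[a_k']=D_1-D_2,\qquad f[b_k]=D_2-D_4+\xi_1,\\
 u^k[\rho_+]=-v^k[A]=\xi_2-\xi_1-D_1-D_2-D_4,\qquad v^k[B]=D_3-D_1-\xi_1 .
\end{gather*}

\noindent\emph{Weight $0$.} Let $D$ scale $e,h,f$ by $D_e,D_h,D_f$ and act on
the $u_i$ and $v_i$ by the matrices $D_u+K$ and $D_v+K'$. Write
$\xi=\xi_1ef+\xi_2R+\xi'$, with $\xi'$ in the span of the $u_iv_j+u_jv_i$.
Such a $\xi'$ corresponds bijectively to the matrix $S$ with
$\xi'u_i=-\sum_kS_{ik}Pv_k$. Put
\[
 \Delta_1=D_h-D_e+D_u-D_v,\qquad \Delta_2=D_h-D_f-D_u+D_v .
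\]
Then
\begin{gather*}
 e[\rho_+]=\Delta_1-\xi_2,\qquad f[\rho_-]=\Delta_2+\xi_2,\\
 h[A]=-\Delta_2-\xi_1-\xi_2,\qquad h[B]=-\Delta_1+\xi_1+\xi_2,\qquad
 u[a]=S+\xi_2,\qquad v[b]=S-\xi_2,\\
 u[a']+S=v[b']-S=\Delta_1-\Delta_2-\xi_1-\xi_2+K'-K .
\end{gather*}

These formulas and their images under $\theta$ show that the kernel of
$(D,\xi)\mapsto T_{D,\xi}$ has dimensions $6,4,2,4,1$ in weights
$0,\pm1,\pm2,\pm3,\pm4$, hence $28$ in total. They also show that every
$T_{D,\xi}$ satisfies the following relations.
\begin{enumerate}
\item[(C1)] $f[t_k]=e[s_k]=f[a_k]=e[b_k]=f[\rho_+]=e[\rho_-]=v_i[t_k]=u_i[s_k]=0$.
\item[(C2)] $h[t_k]=f[a_k']=v^k[\rho_+]$; \ $h[s_k]=e[b_k']=u^k[\rho_-]$.
\item[(C3)] $u[t]=v[a]+v[a']$; \ $v[s]=u[b]-u[b']$; \ $v[a']$ is scalar; \ $u[b']$ is scalar.
\item[(C4)] $f[B]=-\tr v[a]$; \ $h[\rho_+]=f[A]+f[B]$; \ $e[A]=\tr u[b]$.
\item[(C5)] $h[a_k]=f[b_k']$; \ $e[t_k]+h[a_k']+f[b_k]=0$; \ $u^k[\rho_+]+v^k[A]=0$;\\
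 $v^k[B]+e[t_k]+u^k[\rho_+]=f[b_k']+h[a_k']$.
\item[(C6)] $h[b_k]=e[a_k']$; \ $f[s_k]+h[b_k']+e[a_k]=0$; \ $v^k[\rho_-]=u^k[B]$;\\
 $v^k[\rho_-]+h[b_k']=u^k[A]+e[a_k']+f[s_k]$.
\item[(C7)] $u[a]-v[b]$ is scalar; \ $\tr(u[a]+v[b])=0$; \ $u[a]+v[b]+u[a']-v[b']=0$;\\
 $e[\rho_+]+h[A]=\tr(u[a]-u[a'])$.
\end{enumerate}
We write (C5.3) for the third relation in (C5), and so on.

\subsection{Vanishing of $E$, $\lambda$, and $\phi|_U$}

By \eqref{eq:II}, the map $\Theta$ of \eqref{eq:Theta} satisfies (C1)--(C7).
Number $e,h,f,u_1,u_2,v_1,v_2$ from $1$ to $7$. Let $E_{ij}$ be the
coefficient of the $j$th vector in the image of the $i$th, and let
$\lambda_i,\phi_i$ be the values of $\lambda,\phi$. Each equation below is
simplified using the preceding ones.

The coefficients $e[s_1]$, $f[t_2]$, $u_2[s_1]$, $v_1[t_2]$ give
$\phi_1=\phi_3=\phi_5=\phi_6=0$. Put $p=\phi_4$ and $p'=\phi_7$. The
coefficients $u_1[s_1]$, $u_2[s_2]$, $v_2[t_2]$, $v_1[t_1]$, $f[a_1]$,
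$e[b_2]$, $f[\rho_+]$, $e[\rho_-]$ give
\begin{gather*}
 E_{13}=p,\quad E_{52}=-p,\quad E_{31}=p',\quad E_{62}=-p',\quad
 E_{71}+E_{74}=-p',\quad E_{43}-E_{47}=p,\\
 E_{37}-E_{34}-E_{71}+\lambda_6=0,\qquad E_{17}-E_{14}+E_{43}-\lambda_5=0 .
\end{gather*}
From (C2.1) with $k=1$ and (C2.2) with $k=2$,
\[
 E_{33}-E_{34}=E_{77}=E_{11}-E_{17}=E_{44}=E_{22}.
\]
The off-diagonal entries in (C3) give
\begin{gather*}
 E_{71}+E_{73}+E_{34}+\lambda_5=0,\quad E_{34}+\lambda_5=p+p',\quad
 E_{41}+E_{37}=0,\quad E_{65}=p,\\
 E_{56}=E_{14}+E_{73},\qquad E_{56}+E_{14}+E_{73}=p',\\
 E_{47}+E_{41}+E_{43}+E_{17}+\lambda_6=0,\qquad E_{17}+\lambda_6=-p-p' .
\end{gather*}
With $\ell=\lambda_5+\lambda_6$, these equations yield
\begin{gather*}
 E_{14}=0,\quad E_{56}=E_{73}=-p',\quad E_{71}=-p,\quad E_{74}=p-p',\\
 E_{43}=\ell+p+p',\quad E_{47}=\ell+p',\quad E_{41}=-E_{37}=\ell-p' .
\end{gather*}
The four relations (C5) with $k=2$ now read
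\[
 E_{66}=E_{22}+\ell+p-p',\quad E_{25}=-\ell,\quad
 \ell+\lambda_6+p+p'=0,\quad \lambda_6+p-p'=0 .
\]
Hence $\lambda_5=p$ and $\lambda_6=p'-p$. The four relations (C6) with $k=1$
then read
\[
 E_{55}=E_{22}+p+p',\qquad E_{26}=p,\qquad p=p',\qquad p=0 .
\]
Finally (C7.2), the diagonal of (C7.3), and (C7.4) give $E_{22}=0$,
$\lambda_2=0$, and $\phi_2=0$. Thus $\phi|_U=0$,
$\lambda_2=\lambda_5=\lambda_6=0$, and $E_{ij}=0$ whenever $i,j$ both lie in
$\{2,5,6\}$ or both in $\{1,3,4,7\}$.

For the other entries put $\alpha=E_{61}$ and $\alpha'=E_{53}$. The rest of
(C1), the rest of (C2), and the off-diagonal entries of (C7.1) and (C7.3)
give, line by line,
\begin{gather*}
 E_{32}=E_{12}=E_{72}=E_{42}=0,\qquad E_{64}=-\alpha,\qquad E_{57}=\alpha',\\
 E_{35}=E_{67}=E_{16}=E_{54}=0,\\
 E_{76}=E_{24}=-\alpha',\qquad E_{45}=E_{27}=-\alpha .
\end{gather*}
We then obtain
\[
\begin{array}{ll}
 \text{(C3.1), entry }(1,1)&E_{63}=E_{21}-\lambda_3-\alpha\\
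 \text{(C3.1), entry }(2,2)&E_{75}=\lambda_3-E_{21}\\
 \text{(C4.1)}&E_{36}=E_{21}-\alpha\\
 \text{(C5.3), }k=1&\lambda_1=E_{21}+\alpha\\
 \text{(C5.4), }k=1&\alpha'=\alpha-E_{21}+E_{23}\\
 \text{(C6.4), }k=2&\lambda_3=E_{23}-E_{21}-\alpha\\
 \text{(C3.2), entry }(1,1)&E_{46}=\lambda_1-E_{23}\\
 \text{(C3.2), entry }(2,2)&E_{51}=\alpha'+E_{23}-\lambda_1\\
 \text{(C4.3)}&E_{15}=\lambda_1+E_{46}-\alpha'\\
 \text{(C6.3), }k=2&E_{15}=\lambda_3-E_{23}-\alpha\\
 \text{(C3.3)}&\lambda_4=E_{36}-\alpha-E_{63}-E_{51}\\
 \text{(C3.4)}&\lambda_7=E_{46}-E_{63}+\alpha'-E_{51}+E_{15}\\
 \text{(C4.2)}&\alpha'+\alpha+E_{36}+\lambda_4-E_{51}+\lambda_3=0\\
 \text{(C6.1), }k=2&E_{23}+E_{15}+E_{46}+E_{63}-\alpha-\lambda_4=0 .
\end{array}
\]
The two expressions for $E_{15}$ force $E_{23}=-E_{21}$. The last two lines
then reduce to $\alpha=0$ and $E_{21}=0$. So $E=0$ and $\lambda=0$.

\subsection{The equation at $m$}

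We now know that $C=Dq_0+q_0D$ and $T_{D,\xi}=0$. The pair $(D,\xi)=(1,0)$
corresponds to $c(x)=mx$, which we may subtract. Together with this pair, the
$27$ pairs in Table~\ref{tab:last} form a basis of the kernel found above. The
table gives the left side of \eqref{eq:III} for each of them, for each basis
value of $w$, and for $\mu$.

\begin{table}[ht]
\centering\footnotesize
\caption{The left side of \eqref{eq:III}. Unlisted values of $D$ and $\xi$ are zero.}
\label{tab:last}
\begin{tabular}{@{}rlll@{}}
\toprule
&unknown&component in $\Lambda^2U$&component in $\Gamma_0$\\
\midrule
1&$f\mt h,\ h\mt{-e}$&$eh+eu_2+ev_1-hu_1-hv_2$&$-\rho_++b_2'$\\
2&$e\mt h,\ h\mt{-f}$&$hf+hu_1+hv_2+fu_2+fv_1$&$-\rho_--a_1'$\\
3&$f\mt h,\ h\mt e,\ v_i\mt u_i$&$eh+ev_1-hu_1-hv_2-fu_2$&$\rho_+-b_2-b_2'$\\
4&$e\mt h,\ h\mt f,\ u_i\mt{-v_i}$&$hf-ev_1+hu_1+hv_2+fu_2$&$\rho_--a_1+a_1'$\\
5&$u_2\mt u_1,\ v_2\mt v_1$&$-ev_1+hu_1-fv_1$&$-s_1$\\
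6&$u_1\mt u_2,\ v_1\mt v_2$&$eu_2+hv_2+fu_2$&$t_2$\\
7&$f\mt u_2;\ \xi=eu_2$&$P-u_2v_2$&$-\rho_+-t_2$\\
8&$f\mt u_2,\ v_1\mt e$&$eu_2-u_2v_2$&$0$\\
9&$e\mt v_1;\ \xi=fv_1$&$Q-u_1v_1+fv_1$&$\rho_--s_1$\\
10&$e\mt v_1,\ u_2\mt f$&$-u_1v_1-fv_1$&$0$\\
11&$h\mt u_1,\ f\mt v_1;\ \xi=q_0u_1$&$hu_1-P-Q$&$\rho_++a_1-a_1'$\\
12&$h\mt u_1,\ f\mt v_1,\ u_2\mt e,\ v_2\mt h$&$hf-Q+ev_1$&$0$\\
13&$e\mt u_2,\ h\mt{-v_2};\ \xi=q_0v_2$&$fu_2-hv_2-P-Q$&$-\rho_-$\\
14&$e\mt u_2,\ h\mt{-v_2},\ u_1\mt{-h},\ v_1\mt f$&$-eh-P-fu_2$&$0$\\
15&$w=e$&$eh+P-eu_2+ev_1$&$-b_2'$\\
16&$w=f$&$hf-Q-fu_2+fv_1$&$-a_1'$\\
17&$w=u_1$&$u_1v_1-P+ev_1-hu_1$&$\rho_-+a_1'$\\
18&$w=v_2$&$u_2v_2-Q+hv_2+fu_2$&$b_2'-\rho_+$\\
\midrule
19&$f\mt e$&$-eu_1-ev_2$&$a_2$\\
20&$e\mt f$&$fu_1+fv_2$&$-b_1$\\
21&$e\mt e,\ h\mt h,\ f\mt f$&$-ef+eu_1+ev_2-hu_2-hv_1-fu_1-fv_2$&$-\rho_0-t_1+s_2$\\
22&$e\mt{-e},\ f\mt f,\ u_i\mt u_i,\ v_i\mt{-v_i}$&$-ev_2+hu_2-hv_1-fu_1$&$0$\\
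23&$e\mt{-e},\ f\mt f,\ u_1\mt{-u_1},\ v_2\mt v_2$&$eu_1+fv_2$&$t_1+s_2$\\
24&$f\mt u_1;\ \xi=eu_1$&$-u_1v_2$&$\tau-t_1$\\
25&$f\mt u_1,\ v_2\mt{-e}$&$-ef-u_1v_2+eu_1$&$0$\\
26&$e\mt v_2;\ \xi=fv_2$&$fv_2-u_1v_2$&$-\tau-s_2$\\
27&$e\mt v_2,\ u_1\mt{-f}$&$-ef-u_1v_2-fv_2$&$0$\\
28&$h\mt u_2,\ f\mt v_2;\ \xi=q_0u_2$&$R+hu_2$&$-\rho_0+a_2-a_2'$\\
29&$h\mt u_2,\ f\mt v_2,\ u_1\mt{-e},\ v_1\mt{-h}$&$ev_2$&$0$\\
30&$e\mt u_1,\ h\mt{-v_1};\ \xi=q_0v_1$&$R-hv_1+fu_1$&$-\rho_0$\\
31&$e\mt u_1,\ h\mt{-v_1},\ u_2\mt h,\ v_2\mt{-f}$&$-fu_1$&$0$\\
32&$w=h$&$ef-R-hu_2+hv_1$&$\tau-t_1-s_2$\\
33&$w=u_2$&$u_2v_1+ev_2-hu_2$&$a_2'$\\
34&$w=v_1$&$u_2v_1+hv_1+fu_1$&$b_1'$\\
35&$\mu=1$&$ef+eu_1-fv_2$&$0$\\
\bottomrule
\end{tabular}
\end{table}

Let $y_j$ be the coefficient of row $j$. Comparing $b_2$, $b_2'$, $u_2v_2$,
and $eu_2$ gives
\[
 y_3=0,\qquad y_{18}=y_{15}-y_1,\qquad y_8=y_{18}-y_7,\qquad y_6=y_7 .
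\]
The coefficient of $t_2$ then shows that $\phi(m)=0$. From $s_1$, $a_1$,
$a_1'$, $eh$, $hf$, $u_1v_1$, $\rho_+$, $hu_1$, $\rho_-$ we get
\begin{gather*}
 y_5=-y_9,\quad y_{11}=y_4,\quad y_{17}=y_2+y_{16},\quad y_{14}=y_1+y_{15},\quad
 y_{12}=-y_2-y_4-y_{16},\\
 y_{10}=y_{17}-y_9,\quad y_7=y_4-y_{15},\quad y_9=-y_1-y_4-y_{16},\quad y_{13}=-y_1 .
\end{gather*}
Then $ev_1$, $P$, $Q$, $hv_2$, $fu_2$ give, in turn,
\[
 y_{16}=y_{15},\qquad y_2=y_{15},\qquad y_1=y_4+y_{15},\qquad y_4=0,\qquad y_{15}=0 .
\]
So $y_1=\dots=y_{18}=0$.

For the remaining rows, use $\rho_0,\tau$ in place of $A,B$. The coefficients
of $b_1'$, $b_1$, $a_2'$, $a_2$, $hu_2$, $hv_1$, $\rho_0$, $u_2v_1$ give
\[
 y_{34}=y_{20}=0,\quad y_{33}=y_{28}=-y_{19},\quad y_{22}=y_{21}+y_{32},\quad
 y_{30}=y_{28}=y_{32}=y_{21}.
\]
Those of $t_1$, $s_2$, $\tau$ give $y_{23}=y_{24}-y_{21}$, $y_{23}=y_{26}$, and
$y_{26}=y_{24}+y_{21}$. Hence $y_{21}=0$ and $y_{23}=y_{24}=y_{26}=:y$. Now
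$u_1v_2$, $ef$, $eu_1$, $fv_2$ give
\[
 y_{25}+y_{27}=y,\qquad y_{35}=y,\qquad y_{25}=y,\qquad y_{27}=y ,
\]
so $y=0$. Finally $ev_2$ and $fu_1$ give $y_{29}=y_{31}=0$.

Thus $D=0$ and $\xi=0$, whence $C=0$ and $c=0$. This proves
Proposition~\ref{prop:layer}.\qed

\section*{Statement on computation}
The finite calculations in Section~\ref{sec:tensor} and
Appendix~\ref{app:system} were carried out without software and have not been
machine-checked. Every equation used in the elimination is displayed.

\begin{thebibliography}{99}

\bibitem{AFLO} A.~Abdollahi, A.~Faghihi, S.~A. Linton, and E.~A. O'Brien,
\emph{Finite $3$-groups of class $3$ whose elements commute with their
automorphic images}, Arch. Math. (Basel) \textbf{95} (2010), 1--7.

\bibitem{AFHmin} A.~Abdollahi, A.~Faghihi, and A.~Mohammadi Hassanabadi,
\emph{Minimal number of generators and minimum order of a non-abelian group
whose elements commute with their endomorphic images}, Comm. Algebra
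\textbf{36} (2008); arXiv:0708.2280.

\bibitem{AFHthree} A.~Abdollahi, A.~Faghihi, and A.~Mohammadi Hassanabadi,
\emph{$3$-generator groups whose elements commute with their endomorphic
images are abelian}, Comm. Algebra \textbf{36} (2008); arXiv:0709.3185.

\bibitem{Caranti} A.~Caranti, \emph{Finite $p$-groups of exponent $p^2$ in
which each element commutes with its endomorphic images}, J. Algebra
\textbf{97} (1985), 1--13.

\bibitem{DDSWY} X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{A finite
E-group of nilpotency class three}, arXiv:2608.07275 (2026).

\bibitem{DZ} A.~Dzhumadil'daev and P.~Zusmanovich, \emph{Commutative
$2$-cocycles on Lie algebras}, J. Algebra \textbf{324} (2010);
arXiv:0907.4780.

\bibitem{Faudree} R.~Faudree, \emph{Groups in which each element commutes with
its endomorphic images}, Proc. Amer. Math. Soc. \textbf{27} (1971), 236--240.

\bibitem{Katona} G.~O.~H. Katona, \emph{A theorem of finite sets}, in: Theory
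of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{Kourovka} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved
Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Kruskal} J.~B. Kruskal, \emph{The number of simplices in a complex},
in: Mathematical Optimization Techniques, Univ. California Press, 1963,
251--278.

\bibitem{Levi} F.~W. Levi, \emph{Groups in which the commutator operation
satisfies certain algebraic conditions}, J. Indian Math. Soc. \textbf{6}
(1942), 87--97.

\bibitem{LvdW} F.~Levi and B.~L. van der Waerden, \emph{\"Uber eine besondere
Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933),
154--158.

\bibitem{Malone} J.~J. Malone, \emph{More on groups in which each element
commutes with its endomorphic images}, Proc. Amer. Math. Soc. \textbf{65}
(1977), 209--214.

\end{thebibliography}

\end{document}
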